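# Exact spectral function of the hard-rod gas at finite temperature

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive determinant representations for the single-particle Green's functions of one-dimensional hard rods of any length $a$ and any exchange statistics, in the continuum and on the lattice. For finite systems they hold at zero and finite temperature, between hard walls, under a time-dependent uniform force and after a release. At $a=0$ they reduce to the known formulas for the Tonks-Girardeau gas in an arbitrary potential. We prove that in the thermodynamic limit the thermal spectral function is the Fourier transform of one explicit Fredholm minor, and that it is real analytic for every $a>0$. On the lattice we also obtain the exact limit in any slowly varying trap.

## I. Introduction

The spectral function measures how readily a particle of given momentum and energy can be added to a many-body system or removed from it. It is accessible in ultracold gases, but even for integrable models it is rarely known in closed form.

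The main exception is the Tonks-Girardeau (TG) gas of impenetrable point particles [1], whose homogeneous correlators are Fredholm minors [2–4]. Settino *et al.* [5] treated trapped bosons at zero temperature, and Wang [6] treated thermal lattice anyons. Pâţu [7] covered arbitrary statistics, temperatures, potentials and quenches. Later work includes impenetrable two-component systems [8] and the asymptotics of the determinants [9].

Much less is known when the scattering phase depends on the momenta. For the Lieb-Liniger gas the determinant contains auxiliary quantum fields [10], and the thermal Green's function is evaluated by sampling [11]. The phase model of lattice bosons is a rare case with ordinary determinants [12].

Hard rods of length $a$ [13,14] form an interacting family that contains the TG gas. In the continuum at density $\rho$ their Luttinger parameter $(1-a\rho)^2$ takes every value in $(0,1]$ [15]. Their dynamical *density* correlator is known, from Abarenkova and Pronko for the infinitely anisotropic XXZ chain [16] and from Gamayun and Panfil in the continuum [17,18]. The *field* correlator has been studied at equal times, by Monte Carlo methods [15] and by an expansion in the number of intervening particles [19]. To our knowledge its time dependence has not been obtained. The difficulty is that removing a rod changes the free length available to all the others.

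In this article we show that the field is a fermionic annihilation operator followed by a one-body map that inserts an empty interval. This gives three results:

1. Determinant representations for both Green's functions of a finite system, Eq. (14). Those of Ref. [7] are the case $a=0$.
2. The spectral function of the infinite thermal gas, Eq. (23), with proofs of the thermodynamic limit and of analyticity.
3. The spectral function of lattice rods in an arbitrary large trap, Eq. (33).

Sections II and III treat the continuum, and Secs. IV and V the lattice. Section VI compares with earlier formulas, Sec. VII treats the trap, and Sec. VIII concludes. The estimates needed for the thermodynamic limit are proved in three appendices.

## II. Anyonic hard rods in the continuum

We set $\hbar=2m=1$ and write $\beta$ for the inverse temperature. A rod at $x$ covers $[x,x+a]$. The rods lie in an interval $(L_-,L_+)$ whose ends may be infinite. A state of $N$ rods is a square-integrable function on the ordered configurations
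$$L_-<x_1,\qquad x_j+a<x_{j+1},\qquad x_N+a<L_+ ,$$
extended by zero to forbidden ones. The field is
$$(\Psi(x)\psi)(x_1,\dots,x_{N-1})=(-e^{-i\pi\kappa})^n\,\psi(x_1,\dots,x_n,x,x_{n+1},\dots,x_{N-1}),\tag{1}$$
where $n$ is the number of $x_j<x$. Its adjoint inserts a rod where there is room. Bosons have $\kappa=1$ and fermions $\kappa=0$. As in Ref. [7], $\Psi(x)\Psi(x')=-e^{i\pi\kappa\,\mathrm{sgn}(x-x')}\Psi(x')\Psi(x)$.

The contraction [13]
$$y_j=x_j-(j-1)a,\qquad y_j\in\Lambda_N=(L_-,L_+-Na),\tag{2}$$
followed by antisymmetric extension, identifies the $N$-rod space with $\wedge^NL^2(\Lambda_N)$. We consider the Dirichlet Hamiltonians
$$H_N(t)=\sum_{j=1}^N\left[-\partial_{y_j}^2+v_N(y_j,t)\right],\tag{3}$$
and assume that $-\partial_y^2+v_N$ generates a unitary propagator $U_N(t)$. For $a=0$ this allows any external potential. For $a>0$ it includes hard walls and the linear potential $f(t)x$, for which $v_N=f(t)[y+(N-1)a/2]$.

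The initial state in the $N$-rod sector is $\wedge^ND_N/Z_N$, where $D_N$ is a positive trace-class operator and $Z_N=\mathrm{tr}\wedge^ND_N$. A thermal state has $D_N=e^{-\beta h_N^I}$, with $h_N^I$ the initial one-body Hamiltonian. It may be supported in a smaller box, which describes a release. For a ground state $D_N$ projects on $N$ orbitals.

The sectors carry probabilities $w_N$ with finite mean particle number. In the grand canonical ensemble $w_N\propto e^{\beta\mu N}Z_N$.

## III. Determinant representations for finite temperature correlators in the continuum

We compute
$$g^{(-)}=\langle\Psi^\dagger(x,t)\Psi(x',t')\rangle,\qquad g^{(+)}=\langle\Psi(x,t)\Psi^\dagger(x',t')\rangle,\tag{4}$$
where the fields evolve with $H-\mu N$. As in the operator approach of Ref. [6], we use the algebra of Gaussian fermionic operators.

Let $c(u)$ annihilate the orbital $u$, and let $\Gamma(X)=\bigoplus_n\wedge^nX$. The map $X$ may act between different spaces. On wedge products one checks that
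$$\begin{gathered}\Gamma(X)\Gamma(Y)=\Gamma(XY),\qquad c(u)\Gamma(X)=\Gamma(X)c(X^\dagger u),\\ c^\dagger(u)\Gamma(X)c(v)=\Gamma(X+|u\rangle\langle v|)-\Gamma(X).\end{gathered}\tag{5}$$
The expansion $\det(1+zK)=\sum_nz^n\,\mathrm{tr}\wedge^nK$ [20] gives
$$\Delta_N(X):=\langle\Gamma(X)\rangle_N=\frac1{Z_N}\oint\frac{dz}{2\pi i\,z^{N+1}}\det\left(1+zD_N^{1/2}XD_N^{1/2}\right).\tag{6}$$
For a ground state this is an $N\times N$ determinant.

### A. Form factors

Remove a rod at $x$ that has $n$ rods to its left. Its contracted coordinate is $s=x-na$. The rods to its left keep their contracted coordinates. Each rod to its right drops by one in rank, so its contracted coordinate increases by $a$.

Let $\chi$ denote an indicator function and let $(\tau_au)(y)=u(y-a)$. We define
$$T_s^\theta=e^{-i\theta}\chi_{<s}+\tau_a\chi_{\ge s},\qquad \Phi_\theta(s)=\Gamma(T_s^\theta)\,c(\delta_s),\tag{7}$$
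with $\Phi_\theta(s)=0$ for $s\notin\Lambda_N$. The map $T_s^\theta$ is an isometry from $L^2(\Lambda_N)$ into $L^2(\Lambda_{N-1})$. It opens an empty interval of length $a$ at $s$.

In the expansion $\Phi_\theta=\sum_ne^{-in\theta}\Phi^{[n]}$, the term $\Phi^{[n]}(s)$ removes a particle that has $n$ others to its left. It shifts those to the right by $a$ and carries the sign $(-1)^n$. Comparison with Eq. (1) gives
$$\Psi(x)=\sum_ne^{-i\pi\kappa n}\Phi^{[n]}(x-na)=\sum_n\int_0^{2\pi}\frac{d\phi}{2\pi}e^{in\phi}\,\Phi_{\pi\kappa+\phi}(x-na).\tag{8}$$
In momentum space the sum is absorbed into the angle:
$$\Psi_k=\int dx\,e^{-ikx}\Psi(x)=\int ds\,e^{-iks}\,\Phi_{\pi\kappa+ka}(s).\tag{9}$$

By Eq. (5), evolution with $H$ gives, on the $N$-rod sector,
$$\Phi_\theta(s,t)=\Gamma(\mathsf T_N)c(d_N),\qquad \mathsf T_N=U_{N-1}^\dagger(t)T_s^\theta U_N(t),\qquad d_N=U_N^\dagger(t)\delta_s .\tag{10}$$
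In terms of the evolved orbitals $\varphi_j^N(y,t)$, the matrix elements of $\mathsf T_N$ are shifted partial overlaps,
$$(\mathsf T_N)_{qj}=e^{-i\theta}\int_{L_-}^s\overline{\varphi_q^{N-1}(y,t)}\,\varphi_j^N(y,t)\,dy+\int_s^{L_+-Na}\overline{\varphi_q^{N-1}(y+a,t)}\,\varphi_j^N(y,t)\,dy.\tag{11}$$
A form factor of $\Phi_\theta$ is therefore a determinant with first row $\varphi_j^N(s,t)$ and remaining rows (11).

### B. Determinant representations for $g^{(\pm)}$

Primes will denote the quantities (10) at $(s',t',\theta')$. We have
$$\Phi^\dagger\Phi'=c^\dagger(d)\,\Gamma(\mathsf T^\dagger\mathsf T')\,c(d').$$
By Eq. (5) its mean value is
$$\mathcal G_N^{(-)}=\Delta_N\left(\mathsf T^\dagger\mathsf T'+|d\rangle\langle d'|\right)-\Delta_N\left(\mathsf T^\dagger\mathsf T'\right),\tag{12}$$
where $\mathsf T$ and $d$ carry the index $N$.

In the opposite order the anticommutation relations give
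$$\Phi\Phi'^\dagger=\langle d|d'\rangle\,\Gamma(\mathsf T\mathsf T'^\dagger)-c^\dagger(\mathsf Td')\,\Gamma(\mathsf T\mathsf T'^\dagger)\,c(\mathsf T'd).$$
The mean value is
$$\mathcal G_N^{(+)}=\Delta_N\left(\mathsf T\mathsf T'^\dagger-|\mathsf Td'\rangle\langle\mathsf T'd|\right)+\left(\langle d|d'\rangle-1\right)\Delta_N\left(\mathsf T\mathsf T'^\dagger\right),\tag{13}$$
where $\mathsf T$ and $d$ now carry the index $N+1$. Inserting Eq. (8) yields the result for finite systems,
$$\boxed{g^{(\pm)}=e^{\pm i\mu(t-t')}\sum_Nw_N\sum_{n,n'=0}^N\int_{[0,2\pi]^2}\frac{d\phi\,d\phi'}{(2\pi)^2}\,e^{\pm i(n\phi-n'\phi')}\,\mathcal G_N^{(\pm)}}\tag{14}$$
with $s=x-na$, $s'=x'-n'a$, $\theta=\pi\kappa+\phi$ and $\theta'=\pi\kappa+\phi'$. The integrands are trigonometric polynomials, so the integrals reduce to finite sums.

In the continuum $\delta_s$ is not a vector. This is harmless in Eq. (12), because $\int ds\,\|D_N^{1/2}d_N\|^2=\mathrm{tr}D_N$.

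Equation (13) is understood as a distribution. One replaces $\delta_s$ by its projection $P_M\delta_s$ on $M$ orbitals, integrates Eq. (14) against test functions, and lets $M\to\infty$. To justify this, write the field smeared with $f$ as $B_f\mathcal C$. Here $\mathcal C$ sends $\psi$ to the function $s\mapsto c(\delta_s)\psi$ and has norm $\sqrt N$. The remaining operations in Eq. (8) form $B_f$, and $\|B_f\|\le\|f\|_2$ by the Cauchy-Schwarz inequality. The truncated field $B_f(P_M\otimes1)\mathcal C$ converges strongly, as does its adjoint.

### C. Thermodynamic limit

We now take $a>0$, $0<\beta<\infty$ and the grand canonical equilibrium state in the box $(0,L)$ with no potential. With the convention of Ref. [7], the spectral function per unit length is
$$A_L(k,\omega)=\frac1{2\pi L}\int dt\,e^{i\omega t}\left\langle\Psi_k(t)\Psi_k^\dagger+\Psi_k^\dagger\Psi_k(t)\right\rangle=(1+e^{\beta\omega})A_L^{(-)}(k,\omega).\tag{15}$$
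Here $A_L^{(-)}$ is the contribution of the second term, and the last equality follows from the Lehmann representation. The positive measure $A_L^{(-)}$ is finite, and its Fourier transform is
$$g_L(x,t):=\frac1L\int dx'\,\langle\Psi^\dagger(x'+x,t)\Psi(x')\rangle=\int\frac{dk}{2\pi}\,d\omega\,e^{-ikx+i\omega t}A_L^{(-)}(k,\omega).\tag{16}$$

Let $\varepsilon(p)=p^2$. The thermodynamics is fixed by the unique solution $\mu_0$ of
$$\mu=\mu_0+a\mathcal P(\mu_0),\qquad \mathcal P(\mu_0)=\frac1\beta\int\frac{dp}{2\pi}\ln\left(1+e^{-\beta(\varepsilon(p)-\mu_0)}\right).\tag{17}$$
We set
$$\vartheta(p)=\frac1{1+e^{\beta(\varepsilon(p)-\mu_0)}},\qquad F=\sqrt\vartheta,\qquad \rho_0=\int\frac{dp}{2\pi}\vartheta(p),\qquad \rho=\frac{\rho_0}{1+a\rho_0}.$$

Write $\mathcal D_{N,\theta}(s,s')=\sum_me^{im\theta}\mathcal D_N^{[m]}(s,s')$ for Eq. (12) at $\theta'=\theta$ and $t'=0$. Insert the first form of Eq. (8) into Eq. (16), and change variables to $s'=x'-n'a$ and $m=n-n'$. The sum over $n'$ at fixed $m$ produces $\mathcal D_N^{[m]}$, so
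$$g_L(x,t)=e^{-i\mu t}\sum_N\frac{w_N}L\int_0^{L-Na}ds'\sum_me^{i\pi\kappa m}\,\mathcal D_N^{[m]}(s'+x-ma,s').\tag{18}$$

On the whole line, with $s'=0$ and $s=r$, the operator $\mathsf T^\dagger\mathsf T'$ becomes
$$W=e(p)^{-1}\,T_0^{\theta\dagger}\,e(p)\,T_0^\theta,\qquad e(p)=e^{ipr-it\varepsilon(p)}.\tag{19}$$
We define the Fredholm minor
$$\mathcal D_\theta(r,t)=\det(1+\mathsf V+\mathsf R)-\det(1+\mathsf V)=\sum_me^{im\theta}\mathcal D^{[m]}(r,t),\tag{20}$$
where $\mathsf V=F(W-1)F$ and $\mathsf R=|Fe^{-1}\delta_0\rangle\langle F\delta_0|$.

Fix $B\ge1$. We call $N$ *typical* if $|N-\rho L|\le B\sqrt L$. We call $s'$ a *bulk* point if it is at least $\sqrt L$ from both ends of $\Lambda_N$. The appendices prove the following statements. The constants in (b) and (c) may depend on $B$ and $t$.

**(a)** For large $L$ the atypical sectors have total probability at most $C/B^2$.

**(b)** In typical sectors the density of contracted particles is uniformly bounded. For fixed $r$, $\mathcal D_{N,\theta}(s'+r,s')\to\mathcal D_\theta(r,t)$ uniformly in typical $N$, bulk $s'$ and real $\theta$.

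**(c)** For typical $N$ and bulk $s'$, $|\mathcal D_N^{[m]}(s,s')|\le C2^{-|m|}$ whenever $m(s-s')\le0$.

**(d)** The minor is continuous in $(r,t)$ and entire in $\theta$. With positive constants that are locally uniform in $\mu$,
$$|\mathcal D_\theta(r,t)|\le Ce^{-c(|r|+|t|)}\qquad\text{for }|\mathrm{Im}\,\theta|\le c.\tag{21}$$

We can now take the limit of Eq. (18). By the Cauchy-Schwarz inequality each sector contributes at most $w_NN/L\le w_N/a$. The atypical sectors thus contribute $O(B^{-2})$.

At fixed $x'$ the terms of Eq. (8) have orthogonal ranges. The same inequality therefore bounds the part of a typical sector with $s'$ outside the bulk by $L^{-1}\sqrt{NN_{\rm edge}}$. Here $N_{\rm edge}=O(\sqrt L)$ is the mean particle number in that region, so this part vanishes in the limit.

In the bulk, (c) dominates all terms with $|m|\ge|x|/a$, and (b) gives the limit of each term. Also $(L-Na)/L\to1-a\rho$. Letting $L\to\infty$ and then $B\to\infty$, we obtain
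$$g_\mu(x,t):=\lim_{L\to\infty}g_L(x,t)=(1-a\rho)e^{-i\mu t}\sum_{m\in\mathbb Z}e^{i\pi\kappa m}\,\mathcal D^{[m]}(x-ma,t).\tag{22}$$

Equation (21) implies $|\mathcal D^{[m]}(r,t)|\le Ce^{-c(|m|+|r|+|t|)}$. Hence $g_\mu$ is continuous and integrable, and it can be Fourier transformed term by term. By Lévy's continuity theorem $A_L^{(-)}$ converges weakly. It follows that $A_L$ converges, against continuous functions of compact support, to
$$\boxed{A_\mu(k,\omega)=\frac{(1-a\rho)(1+e^{\beta\omega})}{2\pi}\int dt\int dr\;e^{ikr-i(\omega+\mu)t}\;\mathcal D_{\pi\kappa+ka}(r,t).}\tag{23}$$
By Eq. (21) the integral converges absolutely, also for $k$ and $\omega$ with small imaginary parts. *The thermal spectral function is therefore real analytic in $(k,\omega)$ for every $a>0$ and every statistics.* In particular, any nonzero rod length broadens the delta peak of free fermions.

It remains to make the kernels explicit. With $\chi_+=\chi_{\ge0}$, $\chi_-=\chi_{<0}$ and $\sigma(p)=e^{i(\theta-pa)}$, Eq. (19) gives
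$$W-1=e^{-1}\left[\chi_+\,e(\sigma^{-1}-1)\,\chi_-+\chi_-\,e(\sigma-1)\,\chi_+\right].\tag{24}$$
For a symbol $f$ let $\check f(y)=\int\frac{dp}{2\pi}f(p)e^{ipy}$ and $f_\pm(p)=\int_{\pm y>0}\check f(y)e^{-ipy}dy$. Integration at fixed coordinate difference shows that $\chi_\pm f\chi_\mp$ has the momentum kernel
$$\pm\frac i{2\pi}\,\frac{f_\pm(p)-f_\pm(q)}{p-q}.$$
For the symbols in Eq. (24) the integrals are Gaussian, and are evaluated with $t\to t-i0$. The kernels on $L^2(\mathbb R,dp)$ are
$$\mathsf V(p,q)=\frac{iF(p)F(q)}{2\pi e(p)}\,\frac{E(p)-E(q)}{p-q},\qquad \mathsf R(p,q)=\frac{F(p)F(q)}{2\pi e(p)},\tag{25}$$
$$E=e\left[1-\sigma+\sigma^{-1}Q_{r+a}+\sigma Q_{r-a}-2Q_r\right],\qquad Q_b(p)=\frac12\,\mathrm{erfc}\,\frac{b-2pt}{\sqrt{4it}}.\tag{26}$$

## IV. Hard rods on the lattice

Let $a$ be a nonnegative integer. A rod at $x$ covers the sites $x,\dots,x+a$ of the chain $\{1,\dots,L\}$. It hops by one site with amplitude $-J$, $J>0$, whenever this creates no overlap [14]. The field is again defined by Eq. (1). The case $a=0$ gives hard-core anyons, and $a=1$ adds an infinite nearest-neighbour repulsion.

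The contraction (2) maps rod configurations bijectively to $N$-element subsets of $\Lambda_N=\{1,\dots,L-Na\}$. A hop is allowed exactly when the target site in $\Lambda_N$ is empty. Equation (3) therefore holds with nearest-neighbour hopping in place of $-\partial_y^2$.

## V. Determinant representations for finite temperature correlators on the lattice

The derivation of Eqs. (7)–(14) applies with sums in place of spatial integrals. All matrices are finite, so no regularization is needed.

For $a\ge1$, Eqs. (15)–(24) hold with $\varepsilon(p)=-2J\cos p$, momenta in $[-\pi,\pi]$ and integer positions. The appendices cover both cases. Summing a geometric series shows that $\chi_\pm f\chi_\mp$ now has the kernel
$$\pm\frac1{2\pi}\,\frac{f_\pm(p)-f_\pm(q)}{e^{-i(p-q)}-1},\qquad f_\pm(p)=\sum_{\pm y\ge1}\check f(y)e^{-ipy}.$$
Let $G(y)=\int_{-\pi}^{\pi}\frac{dp}{2\pi}e^{ipy+2iJt\cos p}$. Then $\mathsf R$ is unchanged and
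$$\mathsf V(p,q)=\frac{F(p)F(q)}{2\pi e(p)}\,\frac{E(p)-E(q)}{e^{-i(p-q)}-1},\tag{27}$$
$$E(p)=\sum_{y\ge1}\left[e^{-i\theta}G(r+a+y)-G(r+y)\right]e^{-ipy}-\sum_{y\le-1}\left[e^{i\theta}G(r-a+y)-G(r+y)\right]e^{-ipy}.\tag{28}$$

## VI. Comparison with previous results

*Trapped Tonks-Girardeau gas.* Let $a=0$, with a potential that does not depend on $N$. The sums over $n$ and $n'$ in Eq. (14) set $\theta=\theta'=\pi\kappa$. Equation (11) becomes
$$e^{i\pi\kappa}\mathsf T_{qj}=\delta_{qj}-(1-e^{i\pi\kappa})\int_x^{L_+}\overline{\varphi_q(y,t)}\,\varphi_j(y,t)\,dy,$$
which is the function $f(j,q|\kappa,x,t)$ of Ref. [7]. The grand canonical sum of Eq. (6) is
$$\sum_Nw_N\Delta_N(X)=\det\left[1+F(X-1)F\right],$$
where $F^2$ is the Fermi function of the initial Hamiltonian. Equations (12) and (13) then give the two main formulas of Ref. [7].

*Homogeneous impenetrable anyons.* At $a=0$, Eq. (26) reads
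$$E=e\left[2\sin^2\frac\theta2\;\mathrm{erf}\frac{r-2pt}{\sqrt{4it}}-i\sin\theta\right].$$
This is the familiar constant-angle kernel [3,4].

*Equal times.* For $t=0$ and $r>0$ we have $W=1-\chi_{[0,r)}+e^{i\theta}\tau_a\chi_{[0,r-a)}$. Only $m\ge0$ occurs, and likewise only $m\le0$ occurs for $r<0$. The sum (22) is then finite and counts the rods between the two points, as in Ref. [19]. It gives $g_\mu(0,0)=(1-a\rho)\rho_0=\rho$. At $a=0$ and $\kappa=1$ the minor is Lenard's [2].

*Density correlations of hard rods.* A momentum-dependent angle and a sum over shifts $x-ma$ already appear in the structure factor of Gamayun and Panfil [18]. The density operator preserves the free length, so their kernel has a phase that does not depend on the rapidity $p$. The field changes the free length, which produces the phase $\sigma(p)=e^{i\pi\kappa+i(k-p)a}$ and the three shifted error functions in Eq. (26).

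## VII. Spectral function for a trapped hard-rod lattice gas

Let $a\ge1$ and $0<\beta<\infty$. We add to the hopping Hamiltonian $H_0$ the potential $\sum_jV(x_j/L)$, where $V$ is any continuous function on $[0,1]$. This includes the harmonic trap of Ref. [7] at fixed $V_0L^2$. Such a potential is generally not of the form (3). Its large-$L$ limit nevertheless follows from Sec. V and the standard convexity method of statistical mechanics [21].

We embed the rod space in a spin chain by marking the left ends of the rods. The hopping terms and the fields extend to this chain with local projectors that enforce the exclusion. Call an operator *admissible* if it is supported on a finite interval, conserves $N$ and commutes with the projector on allowed configurations.

Let $O$ be admissible and Hermitian, with translates $O_y$. Put $\bar O=L^{-1}\sum_yO_y$, summing over the translates that fit in the box.

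*Concentration without a trap.* Expand $O$ in matrix units between local configurations. Replace the unit of the empty configuration by the identity minus the other diagonal units. Summed over translations, each remaining unit selects a bounded number of consecutive rods. It prescribes the gaps between them, bounds the two adjacent gaps from below, and displaces the rods by bounded amounts.

These conditions remain local after contraction. Hence
$$\sum_yO_y=c_0L+\sum_s\tilde O_s+O(1),$$
where $c_0$ is a constant and $\tilde O$ is a local, number-conserving polynomial in the fermions.

In typical sectors, canonical and grand canonical averages of monomials of bounded degree differ by $o(1)$, uniformly in their positions (Appendix A). Wick's theorem, the decay of $\check\vartheta$ and statement (a) then give a number $\mathcal O(\mu)$ with
$$\left\langle(\bar O-\mathcal O(\mu))^2\right\rangle\to0.\tag{29}$$

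*Differentiability of the pressure.* For a box of $R$ sites define
$$f_R(\lambda,\mu)=\ln\mathrm{Tr}\exp\Big[-\beta(H_0-\mu N)+\lambda\sum_yO_y\Big].$$
Cutting the box in two changes $f_R$ by a bounded amount. To see this, consider the $a$ sites from which a rod would straddle the cut, and delete all terms that meet them. Their total norm is bounded, so the logarithm of the trace changes by $O(1)$.

The occupation of these sites is now conserved and takes $a+1$ values. For each value, the compatible outside configurations span an invariant subspace. This subspace is contained in the one obtained when the $a$ sites are empty. The trace thus lies between $1$ and $a+1$ times the empty contribution. That contribution factorizes into the traces for the two boxes, up to bounded boundary terms in the exponent.

It follows that $f=\lim f_R/R$ exists, is convex, and satisfies
$$|f_R(\lambda,\mu)-Rf(\lambda,\mu)|\le C\tag{30}$$
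on compact sets of $(\lambda,\mu)$. For fixed real $b$, the Golden-Thompson inequality and Eq. (29) give
$$f_R(b/R,\mu)-f_R(0,\mu)\le\ln\langle e^{b\bar O}\rangle\to b\,\mathcal O(\mu).$$
By Eq. (30), $b\,\partial_\lambda f(0^\pm,\mu)\le b\,\mathcal O(\mu)+2C$ for $\pm b>0$. Letting $b\to\pm\infty$ and using convexity, we find that $f$ is differentiable at $\lambda=0$ with derivative $\mathcal O(\mu)$.

*Static averages in the trap.* Let $\eta$ be continuous and real on $[0,1]$. Cut the trapped system into a fixed number of boxes, replace $V$ and $\eta$ by constants in each, let $L\to\infty$, and refine the partition. This gives
$$\frac1L\ln\mathrm{Tr}\,e^{-\beta(H-\mu N)+\lambda\sum_y\eta(y/L)O_y}\to\int_0^1f\big(\lambda\eta(u),\mu-V(u)\big)\,du.\tag{31}$$
The left side is convex in $\lambda$. The right side is differentiable at $\lambda=0$ by dominated convergence. The derivatives therefore converge:
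$$\frac1L\sum_y\eta(y/L)\langle O_y\rangle\to\int_0^1\eta(u)\,\mathcal O(\mu-V(u))\,du.\tag{32}$$
By linearity this extends to complex $\eta$ and non-Hermitian admissible $O$.

*Dynamics.* By the Lieb-Robinson bound [22], evolution of a local operator over a fixed time is approximated in norm, uniformly in $L$, by evolution in a large fixed window. The bound also applies to $\Psi^\dagger(y)$, because number-conserving terms commute with the statistical string except near $y$.

Within a fixed window the potential becomes constant as $L\to\infty$. Away from the walls, $\Psi^\dagger(y+x,t)\Psi(y)$ is thus approximated to any prescribed accuracy by $e^{i(V(y/L)-\mu)t}O_y$. Here $O$ is admissible and does not depend on $V$ or $\mu$.

We apply Eq. (32) with $\eta=e^{i(V-\mu)t}$ and use the same approximation for constant potentials. This gives $g_L(x,t)\to\int_0^1g_{\mu-V(u)}(x,t)\,du$. Lévy's theorem and Eq. (15) yield, in the same sense as before,
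$$\boxed{\lim_{L\to\infty}A_L(k,\omega)=\int_0^1du\;A_{\mu-V(u)}(k,\omega),}\tag{33}$$
with the integrand given by Eqs. (23), (27) and (28). The local density approximation is therefore exact for the spectral function. Since Eq. (21) is locally uniform in $\mu$, the limit is again real analytic.

*The insulating plateau.* In the centre of a deep trap $\vartheta\to1$, and the rods approach close packing at density $1/(a+1)$. At $\vartheta=1$ the minor is the limit of completely filled boxes (Appendix B), where it can be evaluated directly.

The operator $\Phi_\theta(s)$ creates $a+1$ adjacent holes with phase $(-e^{-i\theta})^{s-1}$. The holes then move as free fermions, so
$$\mathcal D_\theta(r,t)=(-e^{i\theta})^r\det\left[G(r+i-j)\right]_{i,j=0}^a .\tag{34}$$
Heine's formula for Toeplitz determinants gives the hole spectrum of the packed chain,
$$\begin{aligned}A^{(-)}(k,\omega)={}&\frac{2\pi}{(a+1)(a+1)!}\int\prod_{j=0}^a\frac{dq_j}{2\pi}\prod_{i<j}4\sin^2\frac{q_i-q_j}2\\&\times\delta_{2\pi}\Big((a+1)k+\pi(\kappa+1)+\sum_jq_j\Big)\,\delta\Big(\omega+\mu-2J\sum_j\cos q_j\Big),\end{aligned}\tag{35}$$
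where $\delta_{2\pi}$ is the periodic delta function.

For the TG gas this is a sharp line, while for rods it is a continuum of $a+1$ holes. At $a=1$ it is the semicircle
$$A^{(-)}=\frac{\sqrt{w^2-(\omega+\mu)^2}}{\pi w^2},\qquad w=4J|\sin(k+\pi\kappa/2)|.$$
For bosons this agrees with the leading two-spinon line shape of Ishimura and Shiba [23].

## VIII. Conclusions

The determinant representations for the Green's functions of the TG gas extend to hard rods of any length and statistics. In the thermodynamic limit the thermal spectral function is the Fourier transform of a single Fredholm minor, and it is real analytic. On the lattice the same minor determines the spectral function in any large trap.

The finite-system formula (14) includes zero temperature, but our limit theorems assume positive temperature. For $a>0$, general traps are covered only on the lattice and for $L\to\infty$. The continuum analogue of Eq. (33) is not proved here. The methods of Ref. [9] may allow the bound (21) to be sharpened to an asymptotic formula.

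## Appendix A: The canonical ensemble

Put $\ell=L-Na$. The box momenta are $p_j=\pi j/\ell'$, with $\ell'=\ell$ in the continuum and $\ell'=\ell+1$ on the lattice. For an even function $f$, let $f_\ell$ be the box operator with eigenvalues $f(p_j)$.

Let $n_j$ be independent Bernoulli variables with means $\vartheta(p_j)$, and let $S=\sum_jn_j$. The canonical occupation numbers have this law conditioned on $S=N$. Comparison of sums with integrals gives, uniformly in $\ell$,
$$\sum_j\ln\left(1+e^{-\beta(\varepsilon(p_j)-\mu_0)}\right)=\beta\mathcal P\ell+O(1),\qquad \mathbb ES=\rho_0\ell+O(1),\qquad \mathrm{Var}\,S=c_1\ell+O(1),$$
with $c_1>0$.

We use two facts about a sum of independent Bernoulli variables with variance $\Sigma^2$ [24]. Its law is unimodal, with mode within $1$ of the mean. Its point probabilities differ from the corresponding Gaussian density by at most $C/\Sigma^2$, with $C$ universal. Both facts pass to infinite sums with finite mean.

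By Eq. (17),
$$e^{\beta\mu N}Z_N=e^{\beta\mathcal PL+O(1)}\,\mathbb P(S=N),\qquad N-\mathbb ES=(1+a\rho_0)(N-\rho L)+O(1).$$
For typical $N$ we have $\mathbb P(S=N)\ge c_B/\sqrt L$, so the sum of these probabilities over $N$ is bounded below. Unimodality and Chebyshev's inequality give $\mathbb P(S=N)\le CL|N-\rho L|^{-3}$ for atypical $N$. Summation proves (a).

Now let $N$ be typical. A finite set $I$ of orbitals is occupied with probability $\gamma(I)\prod_{j\in I}\vartheta(p_j)$, where
$$\gamma(I)=\frac{\mathbb P\big(\sum_{j\notin I}n_j=N-|I|\big)}{\mathbb P(S=N)}.$$
Deleting $n$ variables changes the mean by at most $n$ and the variance by at most $n/4$. The Gaussian estimate therefore gives
$$\sup_{|I|=n}|\gamma(I)-1|\to0\quad\text{for fixed }n,\qquad \gamma(I)\le C2^{|I|}.\tag{A1}$$
For the second bound, the numerator is $O(L^{-1/2})$ if $|I|\le2\,\mathrm{Var}\,S$. Otherwise $\gamma\le C\sqrt L\le C'\sqrt{|I|}$.

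Let $C_u=c(u_n)\cdots c(u_1)$, and let $(Fu)_I$ be the components of $F_\ell u_1\wedge\dots\wedge F_\ell u_n$. Then
$$\langle C_u^\dagger C_v\rangle_N=\sum_{|I|=n}\gamma(I)\,(Fu)_I\,\overline{(Fv)_I}.\tag{A2}$$
Together with Eq. (A1), this proves the density bound in (b) and the statement on monomials used in Sec. VII.

Let $X$ be a matrix for which $K=F_\ell XF_\ell$ is trace class. Expansion in principal minors gives $\Delta_N(1+X)=\sum_I\gamma(I)\det K_I$. Moreover,
$$\sum_{|I|=n}|\det K_I|\le\|\wedge^nK\|_1\le\frac{\|K\|_1^n}{n!}.$$
Equation (A1) then implies
$$\Delta_N(1+X)-\det(1+K)\to0\tag{A3}$$
uniformly for bounded $\|K\|_1$.

Finally, for every contraction $Y$,
$$|\Delta_N(Y+X)|\le Ce^{2\|K\|_1}.\tag{A4}$$
By trace-norm continuity it suffices to treat $X$ with finitely many nonzero entries. Write the singular value decomposition of $K$ as $\sum_i\lambda_i|F_\ell u_i\rangle\langle F_\ell v_i|$.

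Iterating Eq. (5) expands $\Gamma(Y+X)$ over subsets of the indices $i$. A subset of size $n$ contributes $(\prod_i\lambda_i)\,C_u^\dagger\Gamma(Y)C_v$. Since $\|\Gamma(Y)\|\le1$, the Cauchy-Schwarz inequality and Eq. (A2) bound its mean by $C2^n\prod_i\lambda_i$. The sum is at most $C\prod_i(1+2\lambda_i)$, which proves Eq. (A4).

## Appendix B: Trace-norm estimates

We suppress $\theta$ and write $U=e^{-it\varepsilon}$. In the box,
$$W_\ell(s,s')=U_\ell^\dagger T_s^\dagger U_{\ell+a}T_{s'}.$$
Define $C_f(s,s')=f_{\ell+a}T_{s'}-T_sf_\ell$. Since $T_s^\dagger T_s=1$,
$$(W_\ell-1)F_\ell=U_\ell^\dagger T_s^\dagger\left[C_{UF}(s,s')-U_{\ell+a}C_F(s',s')\right].\tag{B1}$$
The symbols $F$ and $UF$ are Schwartz functions in the continuum. On the lattice they are smooth and periodic, and $F=1$ is also allowed.

Divide the kernel $C_f(y,y')$ into six rectangles along $y=s$, $y=s+a$ and $y'=s'$. On the whole line it vanishes on $\{y<s,\ y'<s'\}$ and on $\{y\ge s+a,\ y'\ge s'\}$. On each remaining rectangle it is the restriction of a Schwartz kernel. Thus $C_f$ is trace class and depends continuously on $f$. On the lattice the same holds because its entries are absolutely summable.

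In the box the method of images gives
$$f_\ell(y,y')=\sum_{j\in\mathbb Z}\left[\check f(y-y'+2j\ell')-\check f(y+y'+2j\ell')\right].$$
Let $s'$ be a bulk point and let $s-s'=r$ be fixed. On the left diagonal rectangle, the images in the left wall cancel between the two terms of $C_f$. On the right diagonal rectangle, the images in the right wall cancel, because that wall also moves by $a$.

Every uncancelled image has an argument of modulus at least $\sqrt L/2$. Their sum and its derivatives decay faster than any power of $L$, on rectangles of side $O(L)$. Their trace norm therefore tends to zero.

After translating $s'$ to the origin and extending by zero, $C_f$ thus converges in trace norm to its whole-line version. The image formula also gives strong convergence of $f_\ell$, and hence of $U_\ell$ by a density argument. By Eq. (B1),
$$(W_\ell-1)F_\ell\to(W-1)F\quad\text{in trace norm}.\tag{B2}$$
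The convergence is uniform in real $\theta$, since both sides are trigonometric polynomials of degree one. The image formula likewise gives $F_\ell|d\rangle\langle d'|F_\ell\to\mathsf R$. Equation (A3) and continuity of the determinant complete the proof of (b).

To prove (c), put $\zeta=e^{i\theta}$ and write $W_\ell=W_0+\zeta W_++\zeta^{-1}W_-$, where
$$W_-(s,s')=U_\ell^\dagger\,\chi_{\ge s}\,\tau_{-a}\,U_{\ell+a}\,\chi_{<s'}.$$
For $s\ge s'$ we have $W_-(s,s')=U_\ell^\dagger\chi_{\ge s}U_\ell\,W_-(s',s')$. Equation (B2) at $r=0$ then gives $\|F_\ell W_-F_\ell\|_1\le C$ for all such $s$. The trace norm of $F_\ell|d\rangle\langle d'|F_\ell$ is at most $(2/\ell')\sum_j\vartheta(p_j)\le C$.

Let $\Pi(\zeta,\xi)$ be the polynomial obtained from Eq. (12) on replacing $W_\ell$ by $W_0+\zeta W_++\xi W_-$. For $|\zeta|=1$ this operator is the contraction $W_\ell$ plus $(\xi-\zeta^{-1})W_-$. By Eq. (A4), $|\Pi|\le C$ for $|\zeta|=1$ and $|\xi|\le2$. The maximum principle extends the bound to $|\zeta|\le1$.

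Cauchy's estimate for $\Pi(\zeta,1/\zeta)$ on $|\zeta|=1/2$ now gives $|\mathcal D_N^{[m]}|\le C2^m$. For $s\le s'$, the same argument with $W_+$ and $W_-$ exchanged gives $|\mathcal D_N^{[m]}|\le C2^{-m}$. This proves (c).

## Appendix C: Decay of the Fredholm minor

On the whole line $(W-1)F=e^{-1}T_0^\dagger[e,T_0]F$, and
$$[e,T_0]F=[eF,T_0]-e[F,T_0].$$
By Appendix B this is continuous in $(r,t)$ in trace norm. Its trace norm is subadditive in $(r,t)$, because
$$[e_1e_2,T_0]F=e_1[e_2,T_0]F+[e_1,T_0]Fe_2 .$$
With $\lambda=|r|+|t|$ we obtain $\|\mathsf V\|_1\le C(1+\lambda)$. As $\mathsf V$ is a trigonometric polynomial of degree one in $\theta$, the minor is entire and
$$|\mathcal D_\theta(r,t)|\le e^{C(1+\lambda)}\qquad\text{for }|\mathrm{Im}\,\theta|\le1.\tag{C1}$$

Now let $\theta$ be real. The operator $M=1+\mathsf V=1-F^2+FWF$ is a contraction, because $W$ is one. The minor is bounded by $\|\mathsf R\|=\rho_0$ times the product of the singular values of $M$ with the smallest omitted. Since $s\le e^{-(1-s^2)/2}$,
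$$|\mathcal D_\theta|\le\rho_0\exp\left[\tfrac12-\tfrac12\,\mathrm{tr}(1-M^\dagger M)\right].\tag{C2}$$

Choose two compact momentum intervals on which the velocity $\varepsilon'(p)$ has disjoint ranges. By compactness there is $b>0$ such that, for every $(r,t)$, the bound $|r-\varepsilon'(p)t|\ge3b\lambda$ holds throughout one of them. Let $0\le h\le1$ be a fixed nonzero smooth function supported in that interval.

Define the wave packets $u_y=h(p)\delta_y$. They satisfy $\int dy\,|u_y\rangle\langle u_y|=h^2\le1$, with a sum over $y$ on the lattice. Hence
$$\mathrm{tr}(1-M^\dagger M)\ge\int dy\left(\|u_y\|^2-\|Mu_y\|^2\right),\tag{C3}$$
and the integrand is nonnegative.

Suppose that $r-\varepsilon'(p)t>0$ on the interval, and take $b\lambda\le y\le2b\lambda$. Integration by parts in $p$ shows that $Fu_y$ lies on the positive half-line and $e\tau_aFu_y$ on the negative half-line. The errors tend to zero in $L^2$, uniformly as $\lambda\to\infty$. Equation (19) then gives $WFu_y=\sigma Fu_y+o(1)$.

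For the opposite sign we take $-2b\lambda\le y\le-b\lambda$ and obtain $\sigma^{-1}$ in place of $\sigma$. In both cases
$$\|u_y\|^2-\|Mu_y\|^2=4\int\frac{dp}{2\pi}\,h^2\,\vartheta(1-\vartheta)\sin^2\frac{\theta-pa}2+o(1).$$
For $a>0$ the sine has only isolated zeros in $p$. The integral is therefore bounded below by a positive constant, uniformly in $\theta$.

Equations (C2) and (C3) give $|\mathcal D_\theta|\le Ce^{-c\lambda}$ for real $\theta$. The three-lines theorem and Eq. (C1) extend the bound, with a smaller $c$, to a strip. All constants are uniform for $\mu$ in a compact set. This proves (d).
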